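\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
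\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigid subspaces and strong solidity]{Rigid subspaces and strong solidity of free Bogoljubov crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the crossed product of the free Bogoljubov action associated with an orthogonal representation $\pi$ of an arbitrary countable group $G$. We prove that $M$ is strongly solid relative to $\LL(G)$ if and only if it is solid relative to $\LL(G)$, if and only if $\pi$ has no rigid subspace of dimension two. The case $G=\Z$ is a conjecture of Raum. We also show that $M$ has no diffuse amenable regular subalgebra when $\pi$ is faithful, of dimension at least two and has discrete image; for amenable $G$, discreteness is necessary. Finally, we identify mild mixing as the exact condition for amenable and Gamma absorption.
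\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Voiculescu's free Gaussian functor \cite{VDN} turns a real Hilbert space $H_\R$ into a tracial von Neumann algebra $\Gamma(H_\R)\dpr\cong\LL(\F_{\dim H_\R})$, generated by semicircular elements $W(e)$, $e\in H_\R$. An orthogonal representation $\pi:G\to\mathcal O(H_\R)$ of a countable group induces the \emph{free Bogoljubov action} $W(e)\mapsto W(\pi(g)e)$. We study the crossed product $M=\Gamma(H_\R)\dpr\rtimes_\pi G$.

A tracial von Neumann algebra is \emph{solid} \cite{Oz} if its diffuse subalgebras have amenable relative commutants. It is \emph{strongly solid} \cite{OP} if the normalizer of each diffuse amenable subalgebra generates an amenable algebra. Building on \cite{PV,Io,Va}, Houdayer proved the following dichotomy for every $G$ and $\pi$ \cite[Theorem B]{Ho}: if $A\subset pMp$ is amenable relative to $\LL(G)$, then $A\preceq_M\LL(G)$, or $\mathcal N_{pMp}(A)\dpr$ is amenable relative to $\LL(G)$.

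The first alternative gives no information on the normalizer, and it has so far been excluded by means of mixing. For mixing $\pi$, strong solidity is due to Houdayer and Shlyakhtenko \cite{HS} when $G$ is amenable, and its relative version for arbitrary $G$ is due to Krogager and Vaes \cite[Corollary 4.2]{KV}. For $G=\Z$, Raum \cite{Ra} allowed one additional dimension on top of a mixing representation. We refer to \cite{HT} for the type ${\rm III}$ case and to \cite{KW,KY} for recent related results. In this paper we determine exactly when the first alternative can be removed.

\subsection*{Strong solidity}

Following \cite{Ra}, a nonzero subspace $L_\R\subset H_\R$ is \emph{rigid} if there is a sequence $g_n\to\infty$ in $G$ such that $\pi(g_n)e\to e$ in norm for all $e\in L_\R$. The subspace need not be invariant. The representation is \emph{mildly mixing} if it has no rigid subspace.

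\begin{letterthm}\label{thmA}
Let $\pi:G\to\mathcal O(H_\R)$ be an orthogonal representation of a countable group and put $M=\Gamma(H_\R)\dpr\rtimes_\pi G$. The following are equivalent.
\begin{enumerate}
\item $\pi$ has no rigid subspace of dimension two.
\item For every nonzero projection $p\in M$ and every diffuse $A\subset pMp$ that is amenable relative to $\LL(G)$, the algebra $\mathcal N_{pMp}(A)\dpr$ is amenable relative to $\LL(G)$.
\item For every diffuse $A\subset M$, the algebra $A'\cap M$ is amenable relative to $\LL(G)$.
\item For every diffuse abelian $A\subset\LL(G)$, the algebra $A'\cap M$ is amenable relative to $\LL(G)$.
\end{enumerate}
\end{letterthm}

\begin{lettercor}\label{corB}
If $G$ is amenable, then $M$ is solid if and only if $M$ is strongly solid, if and only if $\pi$ has no rigid subspace of dimension two.
\end{lettercor}

For $G=\Z$, Corollary \ref{corB} was conjectured by Raum \cite{Ra}, who proved that a two dimensional rigid subspace of a representation of $\Z$ prevents solidity. New strongly solid examples come from mildly mixing, nonmixing transformations such as Chacon's. For nonamenable $G$, the relative formulation is unavoidable: there is a mixing representation of $\F_2$ for which $M$ is not solid (Remark \ref{nonsolid}).

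The proof of Theorem \ref{thmA} has three parts. In Section \ref{dimension}, we show that rigid subspaces bound the dimension of the compact part of $H\otimes\ell^2(G)$ over \emph{every} diffuse subalgebra of $\LL(G)$. In Section \ref{normalizers}, we show that when this bound is at most one, the quasi-normalizer of such a subalgebra involves only one semicircular element outside $\LL(G)$. Together with Houdayer's dichotomy, this gives $(1)\Rightarrow(2)$. For the converse, we must turn a rigid sequence into a diffuse subalgebra of $\LL(G)$. If the sequence is commutative, an argument of Popa \cite[Proposition 7]{Oz} applies. If not, we use Ramsey's theorem to find almost commuting matrix algebras, and conjugate each one into the next (Section \ref{construction}).

\subsection*{Regular amenable subalgebras}

Assume that $\pi$ is faithful and $\dim H_\R\geq2$. Then $M$ is a ${\rm II_1}$ factor without Cartan subalgebras \cite{HS,KV}. It does not have property Gamma if $\pi(G)$ is discrete in the strong topology \cite[Theorem A]{Ho}. Diffuse amenable regular subalgebras were excluded in \cite[Corollary C]{Ho} under the stronger assumption that $\pi$ has a mixing subrepresentation. We show that discreteness is enough.

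\begin{letterthm}\label{thmC}
Let $\pi:G\to\mathcal O(H_\R)$ be faithful, with $\dim H_\R\geq2$. If $\pi(G)$ is discrete in $\mathcal O(H_\R)$, then $M$ has no diffuse regular subalgebra that is amenable relative to $\LL(G)$. If $G$ is amenable and $\pi(G)$ is not discrete, then $M$ has a diffuse abelian regular subalgebra.
\end{letterthm}

\subsection*{Amenable and Gamma absorption}

We say that $P$ has property Gamma if $P'\cap P^\omega$ is diffuse. The Gamma absorption results \cite[Theorem E]{Ho} and \cite[Theorem C(ii)]{HT} assume mixing. In the tracial setting, our last theorem replaces this by a necessary and sufficient condition.

\begin{letterthm}\label{thmD}
Let $\pi:G\to\mathcal O(H_\R)$ be an orthogonal representation of a countable group and $K_\R\subset H_\R$ a closed invariant subspace. Put $N=\Gamma(H_\R\ominus K_\R)\dpr\rtimes G\subset M$. The following are equivalent.
\begin{enumerate}
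\item $\pi|K_\R$ is mildly mixing.
\item If $P\subset M$ is amenable relative to $N$ and $P\cap N$ is diffuse, then $P\subset N$.
\item If $P\subset M$ has property Gamma and $P\cap N$ is diffuse, then $P\subset N$.
\end{enumerate}
\end{letterthm}

\subsection*{Notations}

Groups are countable. Apart from ultrapowers, Hilbert spaces and preduals are separable. A subalgebra of $pMp$ is a von Neumann subalgebra with unit $p$. We write $H$ for the complexification of $H_\R$, $u_g$ for the canonical unitaries, and $\omega$ for a free ultrafilter on $\N$. The supremum of the dimensions of the rigid subspaces of $\pi$ is denoted by $r(\pi)$, with $r(\pi)=0$ if there are none.

\section{Preliminaries}

\subsection{The compact part of a bimodule}

Let $A,B$ be tracial von Neumann algebras and $\cH$ an $A$-$B$-bimodule. A vector $\xi$ is \emph{right bounded} if $\ell(\xi):\LL^2(B)\to\cH$, $b\mapsto\xi b$, is bounded. For such vectors put $\langle\xi,\eta\rangle_B=\ell(\xi)^*\ell(\eta)\in B$.

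The \emph{compact part} $\cH_c$ is the closed span of the subbimodules of finite right $B$-dimension. These subbimodules form a directed family, and bounded bimodule maps preserve compact parts. By Popa's criterion \cite{Po}, in the form stated in \cite[Proposition 2.3]{KV}, we have $\cH_c=0$ if and only if there is a net $a_i\in\cU(A)$ with
\begin{equation}\label{wm}
\|\langle\xi,a_i\eta\rangle_B\|_2\to0\quad\text{for all right bounded }\xi,\eta\in\cH.
\end{equation}
Testing on elementary tensors shows that the same net works for $\cH\otimes_B\cL$, for every $B$-$C$-bimodule $\cL$. Applying this to $\cH\ominus\cH_c$, we get for arbitrary $\cH$ that
\begin{equation}\label{tensor}
(\cH\otimes_B\cL)_c=(\cH_c\otimes_B\cL)_c.
\end{equation}

\begin{df}
The \emph{branching number} $\beta(\cK)$ of a $B$-$B$-bimodule $\cK$ is the least $r\in[0,\infty]$ such that
$$\dim_B(\cX\otimes_B\cK)_c\leq r\dim_B\cX$$
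for every diffuse tracial $A$ and every nonzero $A$-$B$-bimodule $\cX$ of finite $B$-dimension.
\end{df}

For $B\subset M$ and $A\subset pMp$, the quasi-normalizer $\QN_{pMp}(A)$ is the $\ast$-algebra of all $x\in pMp$ such that $Ax\subset\sum y_jA$ and $xA\subset\sum Ay_j$ for finitely many $y_j\in pMp$. If $\cX\subset p\LL^2(M)$ is an $A$-$B$-subbimodule of finite dimension, then $Ax\cX\subset\sum y_j\cX$ spans another one. Hence $\QN_{pMp}(A)\dpr$ leaves $(p\LL^2(M))_c$ invariant.

\subsection{Operator valued semicircular systems}

We recall Shlyakhtenko's construction \cite{Sh}, following \cite[Section 3]{KV}. Let $\cK$ be a $B$-$B$-bimodule with an antiunitary involution satisfying $(a\xi b)^*=b^*\xi^*a^*$. Call $\xi$ \emph{bounded} if $\xi$ and $\xi^*$ are right bounded. The tracial von Neumann algebra $M=\Gamma(\cK,B)\dpr$ acts on
$$\LL^2(M)=\LL^2(B)\oplus\bigoplus_{k\geq1}\cK^{\otimes_Bk}.$$
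It is generated by $B$ and the operators $W(\xi)=\ell(\xi)+\ell(\xi^*)^*$, where $\xi$ is bounded and $\ell(\xi)$ now denotes left creation. For bounded $\xi_1,\dots,\xi_k$, the element of $M$ corresponding to $\xi_1\otimes\cdots\otimes\xi_k$ is the \emph{word}
\begin{equation}\label{wick}
W(\xi_1\otimes\cdots\otimes\xi_k)=\sum_{j=0}^k\ell(\xi_1)\cdots\ell(\xi_j)\,\ell(\xi_{j+1}^*)^*\cdots\ell(\xi_k^*)^*.
\end{equation}
The words and $B$ span a weakly dense $\ast$-algebra. A product of two words is the sum of the words obtained by concatenating them and successively contracting the letters that meet in the middle.

For $B=\LL(G)$, let $\cK_\pi=H\otimes\ell^2(G)$, with $u_g(\xi\otimes\delta_h)u_k=\pi(g)\xi\otimes\delta_{ghk}$. Then $\Gamma(\cK_\pi,B)\dpr=\Gamma(H_\R)\dpr\rtimes_\pi G$ by \cite[Remark 3.5]{KV}.

We put $B^\infty=\mathbf B(\ell^2)\ovt B$ and $M^\infty=\mathbf B(\ell^2)\ovt M$, with trace $\Tr=\Tr_{\ell^2}\otimes\tau$ and conditional expectation $E:M^\infty\to B^\infty$. Let $\cK^\infty\subset\LL^2(M^\infty)$ be the space of Hilbert--Schmidt matrices over $\cK$. The Fock decomposition and \eqref{wick} hold for $(\cK^\infty,B^\infty)$, as one sees by truncating matrices. We identify right $B$-modules with right $B^\infty$-modules in the usual way. A module of finite dimension is then of the form $\cX=p\LL^2(B^\infty)$, with $\dim_B\cX=\Tr(p)$, and $\cX\otimes_B\cK$ becomes $p\cK^\infty$.

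\subsection{Relative amenability}

A subalgebra $P\subset pMp$ is \emph{amenable relative to} $B\subset M$ if there is a $P$-central positive functional $\Phi$ on $p\langle M,e_B\rangle p$ that equals $\tau$ on $pMp$ \cite{OP}. For $p\in M^\infty$ of finite trace, we use the same definition with $\mathbf B(\ell^2)\ovt\langle M,e_B\rangle$ and $\Tr$. Subalgebras of $pB^\infty p$ are amenable relative to $B$. If $\Phi$ equals the trace on $pMp$, the Cauchy--Schwarz inequality shows that the elements of $pMp$ centralizing $\Phi$ form a von Neumann algebra. We use the following standard facts.

\begin{enumerate}
\item[(R1)] If $P$ is amenable relative to $B$ and is normalized by an abelian group $\mathcal G$ of unitaries, then $P\vee\mathcal G\dpr$ is amenable relative to $B$. (Average $\Phi$ over $\mathcal G$.)
\item[(R2)] If $Q_k\subset M$ are amenable relative to $B$ and $\|x-E_{Q_k}(x)\|_2\to0$ for all $x$ in a selfadjoint set $X$, then $X\dpr$ is amenable relative to $B$. (Take a weak$^*$ cluster point of the functionals.)
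\item[(R3)] There is a largest projection $z\in\mathcal Z(P)$ such that $Pz$ is amenable relative to $B$. It dominates every projection $f\in P$ such that $fPf$ is amenable relative to $B$. (Sum the functionals $\Phi(w_j^*\,\cdot\,w_j)$, where $w_j\in Pf$ are partial isometries whose range projections add up to the central support of $f$.)
\item[(R4)] If $L_\R\subset H_\R$ and $\dim L_\R\geq2$, then $\Gamma(L_\R)\dpr$ is not amenable relative to $\LL(G)$ inside $\Gamma(H_\R)\dpr\rtimes_\pi G$. (The basic construction is $\mathbf B(\LL^2(\Gamma(H_\R)\dpr))\ovt\LL(G)$, and $\Phi$ would give a hypertrace on the first factor.)
\end{enumerate}

Recall from \cite{Po} that $A\subset pMp$ satisfies $A\preceq_MB$ if and only if there are a projection $q\in\Mat_n(B)$, a normal unital $\ast$-homomorphism $\varphi:A\to q\Mat_n(B)q$ and a nonzero partial isometry $v\in p\Mat_{1,n}(M)q$ with $av=v\varphi(a)$ for all $a\in A$. The following is \cite[Theorem B]{Ho} for free Bogoljubov crossed products and \cite[Theorem 4.1]{KV} in general.

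\begin{theo}[\cite{Ho,KV}]\label{dichotomy}
Let $M=\Gamma(\cK,B)\dpr$ and let $A\subset pMp$ be amenable relative to $B$. Then $A\preceq_MB$, or $\mathcal N_{pMp}(A)\dpr$ is amenable relative to $B$.
\end{theo}

\section{Rigid subspaces and the branching number}\label{dimension}

The main result of this section is the following estimate. It is in fact an equality (Remark \ref{equality}).

\begin{theo}\label{estimate}
For every orthogonal representation $\pi$ of a countable group, $\beta(\cK_\pi)\leq r(\pi)$.
\end{theo}

We first put the absence of large rigid subspaces into a quantitative form.

\begin{lem}\label{rank}
Assume that $r=r(\pi)<\infty$. Let $R_j$ be finite rank projections on $H$ increasing to $1$, and put $S_m=\sum_{j=1}^m(1-R_j)$. For every $\kappa>0$, there are $m\geq1$ and a finite set $\Lambda\subset G$ such that
$$\Pi_g=1_{[0,\kappa]}\bigl(S_m+\pi(g)^*S_m\pi(g)\bigr)$$
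has rank at most $r$ for all $g\notin\Lambda$.
\end{lem}

\begin{proof}
Otherwise, there are pairwise distinct $g_m\in G$ and orthonormal vectors $\xi_{m,0},\dots,\xi_{m,r}$ in the range of the projection associated with $(m,g_m)$. For $j\leq m$ we have $j(1-R_j)\leq S_m$, so that
$$\|(1-R_j)\xi_{m,i}\|^2+\|(1-R_j)\pi(g_m)\xi_{m,i}\|^2\leq\kappa/j.$$
Thus the sequences $(\xi_{m,i})_m$ and $(\pi(g_m)\xi_{m,i})_m$ are relatively compact. Passing to a subsequence, we get orthonormal $\xi_0,\dots,\xi_r$ such that each sequence $(\pi(g_m)\xi_i)_m$ converges in norm. Choose $m'>m$ so that the elements $h_m=g_m^{-1}g_{m'}$ are pairwise distinct. Then $\pi(h_m)\xi_i\to\xi_i$. The space $\{\xi\in H:\pi(h_m)\xi\to\xi\}$ is invariant under complex conjugation. It is therefore the complexification of a rigid subspace of dimension at least $r+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
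Put $B=\LL(G)$ and assume that $r=r(\pi)<\infty$. Using central projections of $B$, we can write any $A$-$B$-bimodule of finite dimension as a direct sum of bimodules that are finitely generated over $B$. So it suffices to treat $\cX=p(\C^n\otimes\ell^2(G))$, with $A\subset p\Mat_n(B)p$ diffuse.

Put $\mathcal R=\mathbf B(H)\ovt\Mat_n(B)$, with its trace $\Tr=\Tr_H\otimes\Tr_n\otimes\tau$. Regard $\mathbf B(H)$ and $\Mat_n(B)$ as subalgebras of $\mathcal R$, and define the normal $\ast$-homomorphism
$$\Delta:\Mat_n(B)\to\mathcal R,\qquad\Delta(x\otimes u_g)=\pi(g)\otimes x\otimes u_g.$$
Then $\cX\otimes_B\cK_\pi=\Delta(p)(H\otimes\C^n\otimes\ell^2(G))$, where $A$ acts through $\Delta$. A subbimodule of finite dimension corresponds to a projection $F\in\mathcal R$ of finite trace such that $F\leq\Delta(p)$ and $F$ commutes with $\Delta(A)$. We have to show that $\Tr(F)\leq r\Tr(p)$.

Write $y\in\LL^2(\mathcal R)$ as $\sum_gy(g)\otimes u_g$, with Hilbert--Schmidt coefficients $y(g)$ on $H\otimes\C^n$. The unitary $U$ on $\LL^2(\mathcal R)$ given by $(Uy)(g)=\pi(g)^*y(g)$ satisfies
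$$U(\Delta(x)y)=x\,U(y)\qquad(x\in\Mat_n(B)).$$
Choose finite rank projections $R_j$ on $H$, increasing to $1$, such that
$$\|(1-R_j)F\|_2^2+\|(1-R_j)U(F)\|_2^2\leq2^{-j}.$$
Fix $\kappa>0$ and take $m$, $\Lambda$ and $\Pi_g$ from Lemma \ref{rank}. For $a\in\cU(A)$, put
$$y=\Delta(a)F=F\Delta(a),\qquad z=U(y)=a\,U(F).$$
These formulas give $\|(1-R_j)y\|_2\leq\|(1-R_j)F\|_2$ and $\|(1-R_j)z\|_2\leq\|(1-R_j)U(F)\|_2$. Since $y(g)=\pi(g)z(g)$, summing over $j\leq m$ yields
$$\sum_g\bigl\langle(S_m+\pi(g)^*S_m\pi(g))z(g),z(g)\bigr\rangle\leq1.$$
Consequently, for every $a\in\cU(A)$,
\begin{equation}\label{tight}
\sum_g\|(1-\Pi_g)z(g)\|_2^2\leq1/\kappa.
\end{equation}

Let $R$ be a finite rank projection on $H$. As $U(R)=R$, we have
$$\Tr(FR)=\langle\Delta(a)F,\Delta(a)R\rangle=\langle z,aR\rangle=\sum_g\langle z(g),R\otimes a(g)\rangle,$$
where $a=\sum_ga(g)\otimes u_g$. Split $z(g)$ as $\Pi_gz(g)+(1-\Pi_g)z(g)$. We have $\|z\|_2^2=\Tr(F)$ and $\sum_g\|a(g)\|_2^2=\Tr(p)$, and $\|\Pi_gR\|_2^2\leq r$ for $g\notin\Lambda$. By \eqref{tight} and the Cauchy--Schwarz inequality,
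$$\Tr(FR)\leq\Tr(F)^{1/2}\Bigl(r\Tr(p)+\|R\|_2^2\sum_{g\in\Lambda}\|a(g)\|_2^2\Bigr)^{1/2}+\kappa^{-1/2}\|R\|_2\Tr(p)^{1/2}.$$
Since $A$ is diffuse, we can let $a\to0$ weakly, and the sum over $\Lambda$ tends to zero. Next let $\kappa\to\infty$, and finally let $R$ increase to $1$. We obtain $\Tr(F)\leq(r\Tr(F)\Tr(p))^{1/2}$, as required.
\end{proof}

\section{Normalizers in semicircular systems}\label{normalizers}

In this section, $B$ is any tracial von Neumann algebra and $M=\Gamma(\cK,B)\dpr$.

\begin{theo}\label{general}
Assume that $\beta(\cK)\leq1$. If $A\subset pMp$ is diffuse and amenable relative to $B$, then $\mathcal N_{pMp}(A)\dpr$ is amenable relative to $B$.
\end{theo}

The next proposition takes care of the first alternative in Theorem \ref{dichotomy}.

\begin{prop}\label{quasi}
Assume that $\beta(\cK)\leq1$. Let $p\in B^\infty$ be a projection of finite trace and $A\subset pB^\infty p$ a diffuse subalgebra. Then $\QN_{pM^\infty p}(A)\dpr$ is amenable relative to $B$.
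\end{prop}

\begin{proof}
\emph{Step 1: the compact part in degree one.}
The bimodule $(p\cK^\infty)_c$ has finite dimension. So there are a projection $q\in B^\infty$ of finite trace, a normal unital $\ast$-homomorphism $\varphi:A\to qB^\infty q$ and a bimodule unitary $V:q\LL^2(B^\infty)\to(p\cK^\infty)_c$. Since $1-p\sim1$, we may assume that $pq=0$. (We allow $q=0$.) The vector $\xi=V(q)\in p\cK^\infty q$ is right bounded and satisfies
$$\langle\xi,\xi\rangle_{B^\infty}=q,\qquad a\xi=\xi\varphi(a)\quad(a\in A).$$
Define $d\in\LL^1(pB^\infty p)_+$ by $\Tr(db)=\langle b\xi,\xi\rangle$. Then $d$ commutes with $A$, and $\Tr(d)=\Tr(q)$.

Let $f\in A'\cap pB^\infty p$ be a projection. Then $V^*fV$ is left multiplication by a projection of $qB^\infty q$ whose trace is $\langle f\xi,\xi\rangle$. Therefore
$$\Tr(df)=\dim_B(f\cK^\infty)_c\leq\Tr(f).$$
Taking $f=1_{(1,\infty)}(d)$ gives $d\leq1$. Hence $\xi^*$ is right bounded, with $\langle\xi^*,\xi^*\rangle_{B^\infty}=d$.

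Let $s$ be the support of $d$. Since $\varphi(a)\xi^*=\xi^*a$, the closure of $\xi^*B^\infty$ is a subbimodule of $q\cK^\infty$, and its dimension is $\Tr(s)$. Using $\beta(\cK)\leq1$ once more,
$$\Tr(s)\leq\dim_B(q\cK^\infty)_c\leq\Tr(q)=\Tr(d)\leq\Tr(s).$$
So $d=s$ and $(q\cK^\infty)_c=\xi^*\LL^2(B^\infty)$.

\smallskip
\emph{Step 2: the compact part in all degrees.}
Put
$$e=p+q,\qquad e_1=s+q,\qquad D=\{a+\varphi(a):a\in A\},\qquad\zeta=\xi+\xi^*.$$
The vector $\zeta=\zeta^*$ is bounded and commutes with $D$. Moreover $\langle\zeta,\zeta\rangle_{B^\infty}=e_1$ and $e_1\zeta=\zeta=\zeta e_1$. From now on, compact parts are taken over $D$. By Step 1,
$$(e\cK^\infty)_c=(e_1\cK^\infty)_c=\zeta\LL^2(B^\infty).$$
The map $\eta\mapsto\zeta^{\otimes k}\otimes\eta$ is isometric and bimodular on $e_1\cK^\infty$. By \eqref{tensor} and induction,
\begin{equation}\label{compactpart}
(e\LL^2(M^\infty))_c=e\LL^2(B^\infty)\oplus\bigoplus_{k\geq1}\zeta^{\otimes k}\LL^2(B^\infty).
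\end{equation}
Put $Z=W(\zeta)$, $Z_0=e_1$ and $Z_k=W(\zeta^{\otimes k})$ for $k\geq1$. These elements are selfadjoint, commute with $D$ and satisfy $Z_{k+1}=ZZ_k-Z_{k-1}$ for $k\geq1$.

\smallskip
\emph{Step 3: the quasi-normalizer.}
Put $P=\QN_{eM^\infty e}(D)\dpr$ and $P_0=P\cap B^\infty$. The algebra $P$ contains the $Z_k$, and it contains $\QN_{pM^\infty p}(A)$. It suffices to show that $P$ is amenable relative to $B$.

Since $E$ is $D$-bimodular, it preserves the quasi-normalizer, so $E(P)=P_0$. Since $P$ preserves the space \eqref{compactpart}, which contains $e$, every $x\in P$ belongs to that space. Its $\LL^2$-expansion is
$$x=E(x)+\sum_{k\geq1}Z_kE(Z_kx).$$
Hence $P$ is generated by $P_0$ and $Z$.

For $b\in P_0$, the element $bZ\in P$ has degree one. So $bZ=Z\alpha(b)$, where $\alpha(b)=E(ZbZ)\in P_0$. Applying this to $b^*$ and taking adjoints gives $Zb=\alpha(b)Z$. It follows that $bZ^2=Z\alpha(b)Z=Z^2b$. Thus $|Z|$ commutes with $P_0$, and $P_1=P_0\vee\{|Z|\}\dpr$ is amenable relative to $B$ by (R1).

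Let $t\in P_1$ be the support of $Z$ and put $w=\operatorname{sign}(Z)+e-t$. This is a selfadjoint unitary commuting with $|Z|$. For $b\in P_0$, we have $b\operatorname{sign}(Z)=\operatorname{sign}(Z)\alpha(b)$, whence
$$wbw=t\alpha(b)+(e-t)b\in P_1.$$
So $w$ normalizes $P_1$. Since $P=P_1\vee\{w\}\dpr$, another application of (R1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $P=\mathcal N_{pMp}(A)\dpr$ and let $z\in\mathcal Z(P)$ be given by (R3). Suppose that $z'=p-z\neq0$. The normalizer of $Az'$ in $z'Mz'$ generates an algebra containing $Pz'$, so Theorem \ref{dichotomy} gives $Az'\preceq_MB$. Take a normal unital $\ast$-homomorphism $\varphi:A\to q\Mat_n(B)q$ and a nonzero partial isometry $v\in z'\Mat_{1,n}(M)q$ with $av=v\varphi(a)$. The algebra $\varphi(A)$ is diffuse, and $f=vv^*\in A'\cap pMp\subset P$.

For $u\in\mathcal N_{pMp}(A)$ and $a\in A$, we have $\varphi(a)v^*uv=v^*uv\,\varphi(u^*au)$. Hence $v^*Pv\subset\QN_{qM^\infty q}(\varphi(A))\dpr$. Let $\Phi$ be the functional that Proposition \ref{quasi} provides for the latter algebra. Then $\Phi(v^*\,\cdot\,v)$ shows that $fPf$ is amenable relative to $B$. Since $0\neq f\leq z'$, this contradicts (R3).
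\end{proof}

\section{From rigid sequences to diffuse subalgebras}\label{construction}

Let $M$ be a tracial von Neumann algebra and $X\subset M$ a finite set of selfadjoint elements. Put $\|y\|_X=\max_{x\in X}\|xy-yx\|_2$. For unitaries, $\|uv\|_X\leq\|u\|_X+\|v\|_X$ and $\|u^*\|_X=\|u\|_X$.

\begin{theo}\label{diffuse}
Assume that $\LL(G)\subset M$ and that $\|u_{g_n}\|_X\to0$ for some sequence $g_n\to\infty$ in $G$. For every $\eps>0$, there is a diffuse abelian $A\subset\LL(G)$ such that $\|x-E_{A'\cap M}(x)\|_2\leq\eps$ for all $x\in X$.
\end{theo}

We first prove a lemma that does not involve groups.

\begin{lem}\label{matrices}
Let $B\subset M$ be a subalgebra such that $X'\cap B^\omega$ contains a unital ${\rm II_1}$ subalgebra. For every $\eps>0$, there is a diffuse abelian $A\subset B$ such that $\|x-E_{A'\cap M}(x)\|_2\leq\eps$ for all $x\in X$.
\end{lem}

\begin{proof}
For a unital $\ast$-homomorphism $\alpha:\Mat_k(\C)\to B$, let $\|\alpha\|_X$ be the supremum of $\|\alpha(u)\|_X$ over all unitary matrices $u$.

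The algebra $B$ is of type ${\rm II_1}$. Indeed, if a nonzero direct summand $Bz$ were of type ${\rm I}_k$, then so would be $B^\omega z$, which contains a ${\rm II_1}$ subalgebra. Hence unital matrix subalgebras of $B^\omega$ lift to unital matrix subalgebras of $B$. So for every $k$ there are such maps $\alpha$ with $\|\alpha\|_X$ arbitrarily small.

\begin{claim}
For all $k$ and $\eta>0$, there is $\delta(k,\eta)>0$ with the following property. If $\alpha,\alpha':\Mat_k(\C)\to B$ are unital and $\|\alpha\|_X,\|\alpha'\|_X\leq\delta(k,\eta)$, then $\alpha=\Ad(w)\circ\alpha'$ for some $w\in\cU(B)$ with $\|w\|_X\leq\eta$.
\end{claim}

Otherwise, take counterexamples $\alpha_n,\alpha_n'$ for $\delta=1/n$. They define two unital embeddings of $\Mat_k(\C)$ into the finite von Neumann algebra $X'\cap B^\omega$. Any two such embeddings are unitarily conjugate, since the images of $e_{11}$ have center valued trace $1/k$. Let $(w_n)\in X'\cap B^\omega$ be a conjugating unitary, with $w_n\in\cU(B)$. The elements
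$$y_n=\sum_i\alpha_n(e_{i1})w_n\alpha_n'(e_{1i})$$
satisfy $\alpha_n(\cdot)y_n=y_n\alpha'_n(\cdot)$ and $\lim_\omega\|y_n-w_n\|_2=0$. Choose $v_n\in\cU(B)$ with $\alpha_n=\Ad(v_n)\circ\alpha_n'$. Then $v_n^*y_n$ lies in the finite algebra $\alpha_n'(\Mat_k(\C))'\cap B$, so $v_n^*y_n=v_n'|y_n|$ for a unitary $v_n'$ of that algebra. The unitaries $v_nv_n'$ conjugate $\alpha_n'$ to $\alpha_n$, and $\lim_\omega\|v_nv_n'-w_n\|_2=0$. Thus $\lim_\omega\|v_nv_n'\|_X=0$. This contradiction proves the claim.

Choose a decreasing sequence $\delta_j>0$ with $\delta_j\leq\min\{\eps/3,\delta(2^j,2^{-j}\eps/3)\}$, and unital maps $\alpha_j:\Mat_{2^j}(\C)\to B$ with $\|\alpha_j\|_X\leq\delta_j$. Embed $\Mat_{2^j}(\C)$ unitally in $\Mat_{2^{j+1}}(\C)$ by $x\mapsto x\otimes1$. The claim gives $w_j\in\cU(B)$ such that
$$\alpha_j=\Ad(w_j)\circ\alpha_{j+1}|\Mat_{2^j}(\C),\qquad\|w_j\|_X\leq2^{-j}\eps/3.$$
The maps $\gamma_j=\Ad(w_1\cdots w_{j-1})\circ\alpha_j$ extend one another, and $\|\gamma_j\|_X\leq\eps$. The images of the diagonal matrices generate a diffuse abelian $A\subset B$ such that $\|a\|_X\leq\eps$ for all $a\in\cU(A)$. Since $E_{A'\cap M}(x)$ belongs to the $\|\cdot\|_2$-closed convex hull of $\{axa^*:a\in\cU(A)\}$, we are done.
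\end{proof}

\begin{proof}[Proof of Theorem \ref{diffuse}]
Let $(h_n)$ be any sequence of pairwise distinct elements of $G$ with $\|u_{h_n}\|_X\to0$. Its shifts $(h_{n+a})_n$, $a\in\N$, are distinct elements of the algebraic ultrapower of $G$. They generate an infinite group $\Lambda$, and we get a trace preserving embedding
\begin{equation}\label{shifts}
\LL(\Lambda)\subset X'\cap\LL(G)^\omega.
\end{equation}
We may assume that the $g_n$ are pairwise distinct. By Ramsey's theorem, after passing to a subsequence, the elements $g_a^{-1}g_b$ and $g_c^{-1}g_d$ either commute for all $a<b<c<d$, or commute for no $a<b<c<d$.

\smallskip
\emph{Case 1: they always commute.} Choose $a_1<b_1<a_2<b_2<\cdots$ so that the elements $h_n=g_{a_n}^{-1}g_{b_n}$ are pairwise distinct. The algebra $B_0=\{u_{h_n}:n\geq1\}\dpr$ is abelian, and $X'\cap B_0^\omega$ contains the diffuse algebra $\LL(\Lambda)$ of \eqref{shifts}. Lifting partitions of unity, we find finite dimensional $A_j\subset B_0$ whose minimal projections have trace at most $2^{-j}$ and such that
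$$\|x-E_{A_j'\cap M}(x)\|_2\leq2^{-j}\eps\qquad(x\in X,\ j\geq1).$$
We now argue as in \cite[Proposition 7]{Oz}. The algebra $A=\bigvee_jA_j$ is diffuse and abelian. The expectations $E_{A_j'\cap M}$ commute and their product is $E_{A'\cap M}$. Hence $\|x-E_{A'\cap M}(x)\|_2\leq\eps$ for $x\in X$.

\smallskip
\emph{Case 2: they never commute.} Use \eqref{shifts} with $h_n=g_n$, and put $\gamma_a=(g_{n+a})_n\in\Lambda$. For $a<b<c<d$, the elements $\gamma_a^{-1}\gamma_b$ and $\gamma_c^{-1}\gamma_d$ do not commute. Let $\Lambda_0<\Lambda$ be the subgroup of elements with finite conjugacy class. If $\gamma_a^{-1}\gamma_b\in\Lambda_0$ for some $a<b$, then its centralizer has finite index and so contains some $\gamma_c^{-1}\gamma_d$ with $b<c<d$. This is impossible. Thus the cosets $\gamma_a\Lambda_0$ are pairwise distinct.

It follows that $\LL(\Lambda)$ is of type ${\rm II_1}$, as in \cite{Ka}. Indeed, its center is contained in $\LL(\Lambda_0)$, so the unitaries $u_{\gamma_a}$ form an infinite orthonormal family for the center valued trace. No nonzero direct summand of type ${\rm I}_k$ admits such a family. Lemma \ref{matrices}, with $B=\LL(G)$, finishes the proof.
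\end{proof}

\section{Strong solidity}

We can now prove Theorem \ref{thmA} and Corollary \ref{corB}.

\begin{proof}[Proof of Theorem \ref{thmA}]
$(1)\Rightarrow(2)$. Theorem \ref{estimate} gives $\beta(\cK_\pi)\leq1$, so Theorem \ref{general} applies.

$(2)\Rightarrow(3)$. Choose a diffuse abelian $A_0\subset A$. Then $A'\cap M\subset\mathcal N_M(A_0)\dpr$.

$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. Suppose that $e_1,e_2$ is an orthonormal basis of a subspace that is rigid along $(g_n)$. Put $X=\{W(e_1),W(e_2)\}$. Then $\|u_{g_n}\|_X=\max_i\|\pi(g_n)e_i-e_i\|\to0$. By Theorem \ref{diffuse}, there are diffuse abelian $A_k\subset\LL(G)$ with $\|x-E_{A_k'\cap M}(x)\|_2\to0$ for $x\in X$. By $(4)$ and (R2), the algebra $X\dpr$ is amenable relative to $\LL(G)$. This contradicts (R4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
If $G$ is amenable, amenability relative to $\LL(G)$ is the same as amenability. So condition $(3)$ of Theorem \ref{thmA} is solidity. Condition $(2)$ implies strong solidity, which in turn implies solidity.
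\end{proof}

\begin{rem}\label{equality}
We have $\beta(\cK_\pi)=r(\pi)$. Indeed, let $e_1,\dots,e_r$ be orthonormal vectors in a rigid subspace, and apply Theorem \ref{diffuse} to the $W(e_i)$. The vectors $E_{A'\cap M}(W(e_i))$ lie in $\cK_\pi$ and commute with $A$, so they belong to $(\cK_\pi)_c$. The projection $F$ onto $(\cK_\pi)_c$ therefore has trace at least $\sum_i\|F(e_i\otimes\delta_1)\|^2\geq r(1-\eps^2)$.
\end{rem}

\begin{rem}\label{nonsolid}
Corollary \ref{corB} fails for $G=\F_2$, although $\LL(\F_2)$ is strongly solid. By the Haagerup property, $\F_2$ has a mixing orthogonal representation $\pi_0$ with almost invariant unit vectors $e_n$. Put $\pi=\pi_0\oplus\pi_0$, so that $r(\pi)=0$. The sequences $(W(e_n\oplus0))$ and $(W(0\oplus e_n))$ generate a ${\rm II_1}$ factor in $\LL(G)'\cap M^\omega$. Apply Lemma \ref{matrices} with $B=M$, taking for $X$ the real and imaginary parts of the two generators of $\F_2$. Since $X\dpr$ is nonamenable, (R2) shows that $M$ is not solid. See \cite{Bo} for a similar phenomenon for Gaussian actions. We do not obtain a characterization of solidity in the absolute sense for nonamenable $G$.
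\end{rem}

\section{Regular amenable subalgebras}

This section contains the proof of Theorem \ref{thmC}. Put $B=\LL(G)$, $\cK=\cK_\pi$ and $M=\Gamma(H_\R)\dpr\rtimes_\pi G$.

\begin{lem}\label{allcompact}
Assume that $M$ is a factor and that $A\subset M$ is diffuse and regular, with $A\preceq_MB$. Then there are a nonzero projection $q\in\Mat_n(B)$ and a diffuse $D\subset q\Mat_n(B)q$ such that $(q\cK^\infty)_c=q\cK^\infty$ over $D$.
\end{lem}

\begin{proof}
The compact part of the $A$-$B$-bimodule $\LL^2(M)$ is nonzero. By regularity it is an $M$-$B$-subbimodule, so it equals $\LL^2(M)c$ for a nonzero projection $c\in B'\cap M$. We also write $c$ for $1\otimes c\in M^\infty$.

Take $\varphi,q,v$ witnessing $A\preceq_MB$, and put $D=\varphi(A)$ and $f=v^*v\in D'\cap qM^\infty q$. Cutting down $q$, we may assume that $E(f)$ has support $q$. Left multiplication by $v^*$ is bimodular, so
\begin{equation}\label{fc}
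f\LL^2(M^\infty)c\subset(q\LL^2(M^\infty))_c.
\end{equation}
Put $\cW=q\cK^\infty\ominus(q\cK^\infty)_c$ and $\cV=\cW\otimes_{B^\infty}\LL^2(M^\infty)\subset q\LL^2(M^\infty)$. By \eqref{tensor}, $\cV$ is orthogonal to $(q\LL^2(M^\infty))_c$. We show that $\cW=0$ by computing how $f$ and $c$ act on $\cV$.

We first claim that
\begin{equation}\label{leftaction}
\langle f\mu,\mu\rangle=\langle E(f)\mu,\mu\rangle\qquad(\mu\in\cV).
\end{equation}
Take $a_i\in\cU(D)$ satisfying \eqref{wm} for $\cW$. Then $\|\ell(\eta)^*a_i\mu\|\to0$ for every bounded $\eta\in\cK^\infty$ and every $\mu\in\cV$. Each term of \eqref{wick} begins with a creation operator or ends with an annihilation operator. So $\langle xa_i\mu,a_i\mu\rangle\to0$ for every word $x$ of positive length. By Kaplansky's theorem, $y=f-E(f)$ is a $\|\cdot\|_2$-limit of linear combinations $x$ of such words with $\|y-x\|_\infty\leq4$. For $\mu_0\in M^\infty\cap\LL^2(M^\infty)$, we have
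$$\|(y-x)a_i\mu\|\leq\|y-x\|_2\|\mu_0\|_\infty+4\|\mu-\mu_0\|.$$
Hence $\langle ya_i\mu,a_i\mu\rangle\to0$. As $y$ commutes with $D$, this proves \eqref{leftaction}.

Next, let $H_\R^0$ be the closed span of the finite dimensional subrepresentations of $\pi$, and put $M_0=\Gamma(H_\R^0)\dpr\rtimes G$. By \cite[Corollary 4.3]{Ho}, the quasi-normalizer of $B$ is contained in $M_0$. In particular $c\in M_0$. The space $\LL^2(M_0)$ is a direct sum of $B$-bimodules associated with finite dimensional representations, so $q\LL^2(M_0^\infty)\subset(q\LL^2(M^\infty))_c$. For $\zeta\in q\cK^\infty$, a word $\nu$ and a word $x\in M_0$, the product rule for words gives
$$(\zeta\otimes\nu)x-\zeta\otimes(\nu x)\in q\LL^2(M_0^\infty).$$
Indeed, the difference consists of the terms in which $\zeta$ is contracted, and only a final segment of $x$ survives in those terms. By linearity and density, the same holds for $x=c$. If $\zeta\in\cW$, both $(\zeta\otimes\nu)c$ and $\zeta\otimes(\nu c)$ are orthogonal to the compact part, because $c$ commutes with $B$. So these two vectors are equal.

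It follows that every $\mu\in\cW\otimes_{B^\infty}\LL^2(M^\infty)c$ satisfies $\mu=\mu c$. Then $f\mu$ belongs to the compact part by \eqref{fc}. It is also orthogonal to it, since $f$ commutes with $D$. Hence $f\mu=0$, and $\mu=0$ by \eqref{leftaction}. As $M$ is a factor, $\LL^2(M)c$ is a faithful left $B$-module. We conclude that $\cW=0$.
\end{proof}

The next lemma is probably known, and we include a proof for completeness.

\begin{lem}\label{gamma}
A ${\rm II_1}$ factor $Q$ with property Gamma has a diffuse abelian regular subalgebra.
\end{lem}

\begin{proof}
Let $(x_k)$ be a $\|\cdot\|_2$-dense sequence in $Q$. We construct increasing abelian algebras $A_k$ with $2^k$ minimal projections of equal trace, and finite sets $\cU_k\subset\mathcal N_Q(A_k)$, starting from $A_0=\C$.

Given $A_k$ and $\cU_k$, note that $Q$ is the linear span of $\mathcal N_Q(A_k)$. Enlarge $\cU_k$ so that its span contains $x_1,\dots,x_k$. Property Gamma provides a projection $p\in A_k'\cap Q$ that halves each minimal projection of $A_k$ and commutes with $\cU_k$ up to an arbitrarily small error. For $u\in\cU_k$, the projections $upu^*$ and $p$ are close and equivalent in $A_k'\cap Q$. So there is $w\in\cU(A_k'\cap Q)$ close to $1$ in $\|\cdot\|_2$ such that $u'=wu$ commutes with $p$. Put $A_{k+1}=A_k\vee\{p\}\dpr$ and $\cU_{k+1}=\{u':u\in\cU_k\}$. Observe that $u'$ and $u$ induce the same automorphism of $A_k$.

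If the errors decrease fast enough, the successive perturbations of each $u\in\cU_k$ converge, and the limits span a $\|\cdot\|_2$-dense subspace of $Q$. Each limit normalizes $A_l$ for all large $l$. Hence $\bigvee_lA_l$ is regular, and it is diffuse and abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $A\subset M$ is diffuse, regular and amenable relative to $B$. By (R4) and Theorem \ref{dichotomy}, $A\preceq_MB$. Take $q$ and $D$ from Lemma \ref{allcompact}. In the notation of Section \ref{dimension}, $\Delta(q)$ is an increasing limit of finite trace projections $F$ commuting with $\Delta(D)$.

Fix $\eps>0$ and a finite rank projection $R_0$ on $H$. Choose such an $F$ with $\|(\Delta(q)-F)R_0\|_2<\eps$, and then a finite rank projection $R$ on $H$ with $\|(1-R)F\|_2<\eps$. For all $a\in\cU(D)$,
$$\sum_g\|a(g)\|_2^2\,\|(1-R)\pi(g)R_0\|_2^2=\|(1-R)\Delta(a)R_0\|_2^2\leq4\eps^2.$$
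Let $a\to0$ weakly. Since $\sum_g\|a(g)\|_2^2=\Tr(q)$, infinitely many $g\in G$ satisfy
$$\|(1-R)\pi(g)R_0\|_2\leq\eps':=3\eps\Tr(q)^{-1/2}.$$
The operators $R\pi(g)R_0$ form a bounded subset of a finite dimensional space. So there are $g\neq h$ with $\|(\pi(g)-\pi(h))R_0\|_2\leq3\eps'$. As $R_0$ and $\eps$ are arbitrary and $\pi$ is faithful, $\pi(G)$ is not discrete.

If $G$ is amenable and $\pi(G)$ is not discrete, then $M$ has property Gamma. This is the corollary to \cite[Theorem B]{HT}, which relies on \cite{Ma}. Lemma \ref{gamma} gives the second statement.
\end{proof}

\section{Amenable and Gamma absorption}

We need the following maximal amenability criterion from \cite[Section 5]{KV}, which builds on \cite{BH}. We include a short proof.

\begin{lem}\label{absorption}
Let $M=\Gamma(\cL,N)\dpr$ and let $P\subset M$ be amenable relative to $N$. If the $(P\cap N)$-$N$-bimodule $\cL$ has zero compact part, then $P\subset N$.
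\end{lem}

\begin{proof}
Let $\Phi$ be a $P$-central state on $\langle M,e_N\rangle$ extending $\tau$. For bounded $\eta\in\cL$, we have $\ell(\eta)\in\langle M,e_N\rangle$ and
$$\ell(\eta)\ell(\eta)^*\leq2W(\eta)W(\eta)^*+2\langle\eta^*,\eta^*\rangle_N.$$
Hence $\Phi(\ell(\eta)\ell(\eta)^*)\leq4\|\eta\|^2$.

Fix a bounded $\xi$ and $m\geq1$. By \eqref{wm}, there are $a_1,\dots,a_m\in\cU(P\cap N)$ such that $b_{ij}=\langle a_i\xi,a_j\xi\rangle_N$ satisfies $\|b_{ij}\|_2\leq1/m$ for $i\neq j$. Put $T=m^{-1}\sum_i\ell(a_i\xi)\ell(a_i\xi)^*$. By centrality and the Cauchy--Schwarz inequality,
$$\Phi(\ell(\xi)\ell(\xi)^*)^2=\Phi(T)^2\leq\Phi(T^2)\leq\frac4{m^2}\sum_{i,j}\|\xi b_{ij}\|\,\|\xi\|=O(1/m).$$
So $\Phi(\ell(\xi)\ell(\xi)^*)=0$, and $\Phi$ vanishes on all products $\ell(\xi)S$ and $S\ell(\xi)^*$. For $x\in P$ and $k\geq1$, formula \eqref{wick} now gives
$$\tau(xW(\xi_1\otimes\cdots\otimes\xi_k))=\Phi(x\ell(\xi_1)\cdots\ell(\xi_k))=\Phi(\ell(\xi_1)\cdots\ell(\xi_k)x)=0.$$
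Hence $x\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $B=\LL(G)$ and $\cK=\cK_{\pi|K_\R}$. Cutting words at their letters from $K$ identifies $M$ with $\Gamma(\cL,N)\dpr$, where
$$\cL=\LL^2(N)\otimes_B\cK\otimes_B\LL^2(N).$$

Assume $(1)$. Let $A$ be diffuse and $\cX$ any $A$-$N$-bimodule. Viewed as an $A$-$B$-bimodule, $\cX$ has a compact part that is a direct sum of bimodules of finite dimension. So Theorem \ref{estimate} and \eqref{tensor} give $(\cX\otimes_B\cK)_c=0$. Using \eqref{tensor} again, $(\cX\otimes_N\cL)_c=0$. Taking $\cX=\LL^2(N)$ and $A=P\cap N$, we obtain $(2)$ from Lemma \ref{absorption}.

We have also shown that $\beta(\cL)=0$. If $P$ has property Gamma, then \cite[Theorem 3.1]{HU} provides a decreasing sequence of diffuse abelian $A_k\subset P$ such that $P=\bigvee_k(A_k'\cap P)$. By Theorem \ref{general}, each $A_k'\cap P$ is amenable relative to $N$. By (R2), so is $P$. Thus $(3)$ follows from $(2)$.

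Assume now that $(1)$ fails, and let $e\in K_\R$ be a unit vector spanning a rigid subspace. By Theorem \ref{diffuse}, there is a diffuse abelian $A\subset\LL(G)$ such that $x=E_{A'\cap M}(W(e))$ satisfies $\|x-W(e)\|_2\leq1/2$. Since $W(e)$ is a unit vector orthogonal to $N$, we have $x\notin N$. The diffuse abelian algebra $P=A\vee\{x\}\dpr$ violates both $(2)$ and $(3)$.
\end{proof}

\end{document}
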